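\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\xhdr}[1]{\paragraph{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\flow}[2]{f_{#1\to #2}}

\begin{document}

\title{When Do Selection and Influence Converge?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of cultural dynamics of Kempe, Kleinberg, Oren and Slivkins, a
population is divided into types. One graph specifies which types interact, a
subgraph specifies which types influence each other, and a parameter
$\alpha\ge1$ measures the preference for one's own type. These authors proved
convergence when the interaction graph is complete (the global model), and
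conjectured that it always holds.

We settle this conjecture for the continuous-time dynamics. When the two graphs
coincide (the local model), the system converges for every graph, every $\alpha$
and every starting state. For arbitrary pairs of graphs, convergence is
guaranteed \emph{if and only if $\alpha$ is not a totally real algebraic number}.
In particular, the conjecture fails for every rational $\alpha$, although any
fixed pair of graphs has only finitely many bad values of $\alpha$. We also
determine all Lyapunov-stable equilibria of the local model for every $\alpha$,
which proves the conjectured description of its universally stable equilibria.
Finally, for $\alpha>1$, we show that almost every trajectory of the global and
local models converges to an independent set.
\end{abstract}

{\bf Keywords:} social networks, selection, influence, opinion formation,
convergence.

\section{Introduction}

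\xhdr{Selection and Influence.}
People adopt the traits of those they meet, and they mostly meet people who
already resemble them. The first effect, influence, erases differences within a
society. The second, selection, protects them. Their combination has been studied
in models of culture \cite{axelrod}, of opinions \cite{hk} and of language
competition \cite{as}. Kempe, Kleinberg, Oren and Slivkins \cite{kkos} formulated
a model in which the similarities between types form an arbitrary graph. Before
such a model can be used to predict an outcome, one needs to know that there is
an outcome: does the population settle down?

\xhdr{The Model.}
Let $V$ be a set of $n$ types. It carries an undirected \emph{interaction graph}
$\cS$ and a subgraph $\cT\subseteq\cS$, the \emph{influence graph}. The
neighborhoods of $u$ in these graphs are $S_u$ and $T_u$. A state is a
\emph{mass vector} $x\ge0$ with $\sum_u x_u=1$. For a parameter $\alpha\ge1$, the
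\emph{interaction mass} of $u$ is
\[
M_u=\alpha x_u+\sum_{v\in S_u}x_v .
\]
Mass moves along the edges of $\cT$ toward the larger interaction mass:
\begin{equation}\label{eq:model}
\dot x_u=\sum_{v\in T_u}\flow{v}{u},\qquad
\flow{v}{u}=x_ux_v\Big(\frac1{M_v}-\frac1{M_u}\Big),
\end{equation}
where the flow is $0$ if $x_ux_v=0$. (In \cite{kkos}, all flows carry a constant
factor $p$, which we remove by rescaling time.) This is the \emph{general model}.
The \emph{global model} is the case of complete $\cS$, and the \emph{local model}
is the case $\cS=\cT$.

A node $u$ is \emph{active} if $x_u>0$. An equilibrium $q$ is
\emph{Lyapunov-stable} if for every $\eps>0$, all trajectories that start close
enough to $q$ stay within distance $\eps$ of it. It is \emph{universally stable}
if it is a Lyapunov-stable equilibrium for every $\alpha>1$.

\xhdr{What Was Known.}
Kempe et al.\ proved that the global model always converges, and that for
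$\alpha>1$ its stable equilibria are those whose active nodes are independent in
$\cT$. For the local model, they proved convergence on the 3-node path, on stars
for $\alpha<2$, and on paths with at most five nodes for $\alpha=1$. They
conjectured that the general model always converges. They also conjectured that a
state of the local model is universally stable exactly when its active nodes are
at pairwise distance at least 3, and proved this for bipartite graphs. Lastly,
they asked whether almost every trajectory ends at an independent set. Mai,
Panageas and Vazirani \cite{mpv} answered the last question for a simplified
variant of the global model, leaving it open for the original dynamics. We know
of no later progress on the two conjectures.

\subsection*{The present work: Convergence for Arbitrary Pairs of Graphs}

\xhdr{Convergence in the General Model.}
A number is \emph{totally real algebraic} if it is a root of a nonzero rational
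polynomial all of whose complex roots are real. The rational numbers and $\sqrt2$
have this property, while $\sqrt[3]{2}$ and $\pi$ do not. Our main result
(Theorem~\ref{thm:main}) is that the general model converges for all graphs and
all starting states if and only if $\alpha$ is not totally real algebraic.

On the positive side, each interaction graph has only finitely many exceptional
values of $\alpha$, and these are given by eigenvalues of rational symmetric
matrices. On the negative side, for every totally real algebraic $\alpha\ge1$ we
construct a trajectory that oscillates forever. Its amplitude does not decay, and
it is asymptotically periodic in $\log t$.

\xhdr{Convergence and Stability in the Local Model.}
The local model has no exceptional values: it converges on every graph for every
$\alpha\ge1$ (Theorem~\ref{thm:local}). For $\alpha>1$, a state is a
Lyapunov-stable equilibrium if and only if its active nodes are independent and
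every node has fewer than $\alpha$ active neighbors (Theorem~\ref{thm:stable}).
The conjecture on universal stability follows. We also characterize stability for
$\alpha=1$ (Theorem~\ref{thm:one}).

\xhdr{Typical Outcomes.}
For $\alpha>1$, almost every trajectory either fails to converge or converges to
an independent set (Theorem~\ref{thm:typical}). Thus the fragmentation into
non-interacting types predicted in \cite{kkos} occurs with probability one in the
global model, in the local model, and in the general model for all but finitely
many $\alpha$.

\xhdr{Additional related work.}
Several of our tools come from the theory of replicator dynamics. A quadratic
potential is classical there, and $\sum_u x_u^2$ serves as one in \cite{mpv}.
Losert and Akin \cite{la} proved pointwise convergence of the selection equation
using relative entropy to a limit point; see also \cite{pp}. The logarithmic
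function in our proof for the local model is a difference of two such entropies.
Conservation of volume in logarithmic coordinates is a standard obstacle to
convergence to mixed equilibria \cite{ea,flokas}, and Hirota \cite{hirota}
combines it with a polynomial bound on the reachable volume. We use the same
combination for a flow that expands volume.

A monotone potential does not in general force convergence; Powell's cycling
example for coordinate search \cite{powell} is an instance that guided our
construction. Non-convergence was recently proved for heterogeneous
Hegselmann--Krause models \cite{et,how}, by different mechanisms. Balko et al.\
\cite{balko} study the complexity of finding a nearest equilibrium of the local
model.

\section{Observations on the General Model}\label{sec:obs}

Let $A_\cS$ be the adjacency matrix of $\cS$ and let $A=\alpha I+A_\cS$, so that
$M=Ax$. We write $P(x)$ for the set of active nodes, and $x(C)=\sum_{u\in C}x_u$.
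Put $z_u=x_u/M_u$, with $z_u=0$ if $x_u=0$. Then
\[
\flow{v}{u}=z_uz_v(M_u-M_v).
\]

For an edge $uv$ of $\cT$, both $M_u$ and $M_v$ lie in $[x_u+x_v,\alpha]$. Hence
$x_ux_v/M_u$ has bounded partial derivatives, the flows are Lipschitz functions
of $x$, and
\begin{equation}\label{eq:flowbound}
|\flow{v}{u}|\le\min(x_u,x_v).
\end{equation}
So trajectories exist and are unique, and $P(x(t))$ does not depend on $t$.
Equation~\eqref{eq:model} is homogeneous of degree one, so we may drop the
normalization of the total mass when convenient.

\begin{lemma}\label{lem:potential}
Let $\Phi(x)=\frac12x^{\top}Ax$. Along every trajectory,
\[
\dot\Phi=D:=\sum_{uv\in\cT}z_uz_v(M_u-M_v)^2
=\sum_{uv\in\cT}|\flow{v}{u}|\,|M_u-M_v| .
\]
Moreover, $\int_0^\infty D\,dt<\infty$, and every limit point of the trajectory
is an equilibrium at which all flows vanish.
\end{lemma}

\begin{proof}
Since $A$ is symmetric,
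$\dot\Phi=\sum_uM_u\dot x_u=\sum_{uv\in\cT}\flow{v}{u}(M_u-M_v)=D$. As $\Phi$ is
bounded and $D\ge0$, the integral is finite. The function $t\mapsto D(x(t))$ is
Lipschitz, so it tends to $0$. Thus $D=0$ at every limit point.
\end{proof}

Call an edge $uv$ of $\cT$ \emph{balanced} at $q$ if $M_u(q)=M_v(q)$. The
\emph{clusters} of $q$ are the connected components of the graph on $V$ formed by
the balanced edges. At an equilibrium, $D=0$, so every edge with two active
endpoints is balanced.

Both of our convergence proofs rest on the next lemma. The idea is to examine the
trajectory near its least degenerate limit point.

\begin{lemma}\label{lem:excursion}
Suppose that a trajectory does not converge. Then there are equilibria
$q\ne q'$, a constant $c>0$ and time intervals $[s_i,t_i]$, with $s_i\to\infty$,
$x(s_i)\to q$ and $x(t_i)\to q'$, such that:
\begin{itemize}
\item[(a)] $q$ and $q'$ have the same active nodes and the same balanced edges;
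\item[(b)] throughout these intervals, $x_u\ge c$ for every $u\in P(q)$, and
$|M_u-M_v|\ge c$ for every edge $uv$ of $\cT$ that is not balanced at $q$;
\item[(c)] $q(C)=q'(C)$ for every cluster $C$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\Omega$ of limit points has at least two elements, all of them
equilibria. Choose $q\in\Omega$ to maximize the number of active nodes plus the
number of unbalanced edges. Take a closed ball $B$ around $q$ so small that it
omits a point of $\Omega$, and that the inequalities in (b) hold on $B$ for some
$c>0$.

Choose $s_i\to\infty$ with $x(s_i)$ in the interior of $B$ and $x(s_i)\to q$. Let
$t_i$ be the first time after $s_i$ at which the trajectory reaches the boundary
of $B$. Passing to a subsequence, $x(t_i)$ tends to some $q'\in\Omega$ on this
boundary. Then $q'\ne q$, and (b) holds. Since $q'\in B$, nodes active at $q$ are
active at $q'$, and edges unbalanced at $q$ are unbalanced at $q'$. The
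maximality of $q$ gives (a).

An edge leaving a cluster is unbalanced, so during $[s_i,t_i]$ its flow is at
most $D/c$ in absolute value. Since $\int_{s_i}^{t_i}D\,dt\to0$, we obtain (c).
\end{proof}

\section{The General Model}\label{sec:general}

\begin{theorem}\label{thm:main}
Let $\alpha\ge1$. The general model converges for all graphs $\cT\subseteq\cS$
and all starting states if and only if $\alpha$ is not a totally real algebraic
number.
\end{theorem}

The two directions are Theorems~\ref{thm:finite} and~\ref{thm:counter}.

\begin{theorem}\label{thm:finite}
For every graph $\cS$ there is a finite set $E(\cS)$ of totally real algebraic
numbers, each at most $-\lambda_{\min}(A_\cS)$, with the following property. If
$\alpha\notin E(\cS)$, then the system converges for every $\cT\subseteq\cS$ and
every starting state.
\end{theorem}

\begin{proof}
For a partition $\pi$ of $V$, let $\Pi_\pi$ be the orthogonal projection onto the
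vectors that sum to zero on each block. This is a rational matrix, and its kernel
consists of the vectors that are constant on each block. Let $E(\cS)$ be the set
of $\alpha\ge1$ such that $-\alpha$ is an eigenvalue of $\Pi_\pi A_\cS\Pi_\pi$
for some $\pi$. These finitely many matrices are rational and symmetric, so
$E(\cS)$ is a finite set of totally real algebraic numbers. The upper bound
follows by taking Rayleigh quotients.

Suppose that a trajectory does not converge. Take $q,q'$ from
Lemma~\ref{lem:excursion}, let $\pi$ be their common partition into clusters, and
let $h=q'-q\ne0$. By (c), $\Pi_\pi h=h$. Both $Aq$ and $Aq'$ are constant on each
cluster, so $\Pi_\pi Ah=0$. Hence $\Pi_\pi A_\cS\Pi_\pi h=-\alpha h$, and
$\alpha\in E(\cS)$.
\end{proof}

For complete $\cS$ we get $E(\cS)\subseteq\{1\}$, and at $\alpha=1$ all flows in
the global model vanish. So Theorem~\ref{thm:finite} contains the convergence
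theorem \cite[Theorem~3.4]{kkos}.

\begin{theorem}\label{thm:counter}
For every totally real algebraic $\alpha\ge1$, there are graphs
$\cT\subseteq\cS$ and a starting state, with all masses positive, from which the
system does not converge.
\end{theorem}

The proof is in Appendix~\ref{app:counter}; here is the idea. The arithmetic of
$\alpha$ lets us build a group of types, the \emph{dial}, with a line of
equilibria parametrized by a number $\theta$. We attach two \emph{drivers}. Each
is a 3-node path in which mass drains from one end to the other through a nearly
empty middle node. At time $t$, the middle nodes have mass of order $t^{-2}$, and
the mass that remains to be drained is of order $t^{-1}$. The difference between
the two remainders turns the dial, and the position of the dial changes the
drainage rates. On the time scale $\log t$, this feedback has a periodic orbit.
The potential increases at a rate of order $t^{-2}$, which is integrable, while
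the dial moves at a speed of order $t^{-1}$, which is not.

\subsection{Typical Starting States}

``Almost every'' refers to Lebesgue measure on the simplex of mass vectors.

\begin{theorem}\label{thm:typical}
Let $\alpha>1$ and $\cT\subseteq\cS$. For almost every starting state,
\begin{equation}\label{eq:log}
\int_0^t\sum_{uv\in\cT}x_u(s)\,x_v(s)\,ds=O(\log t)\qquad(t\to\infty).
\end{equation}
Consequently:
\begin{itemize}
\item[(a)] for almost every starting state, if the trajectory converges, then the
active nodes of its limit are independent in $\cT$;
\item[(b)] the active nodes of any Lyapunov-stable equilibrium are independent in
$\cT$.
\end{itemize}
\end{theorem}

\begin{proof}
Work on the open positive orthant, in the coordinates $\xi_u=\log x_u$. Then
$\dot\xi_u=\sum_{v\in T_u}x_v(1/M_v-1/M_u)$, and $|\dot\xi_u|\le n$. We have
$\partial M_u/\partial x_u=\alpha$, and $\partial M_v/\partial x_u=1$ for
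$v\in T_u$. So the divergence of this vector field is
\[
W=\sum_u\sum_{v\in T_u}x_ux_v\Big(\frac{\alpha}{M_u^2}-\frac1{M_v^2}\Big)
=(\alpha-1)\sum_{uv\in\cT}x_ux_v\Big(\frac1{M_u^2}+\frac1{M_v^2}\Big)\ge0 .
\]
By Liouville's formula, the time-$t$ map has Jacobian $J_t=\exp\int_0^tW\,ds$.

Let $Q$ be a cube in the $\xi$ coordinates. Since velocities are bounded, its
image at time $t$ has volume $\int_QJ_t=O((1+t)^n)$. Hence
$\sum_{j\ge1}j^{-n-2}J_j$ is integrable over $Q$, and therefore finite almost
everywhere. As $J_t$ is non-decreasing, $\int_0^tW\,ds=O(\log t)$ for almost
every point of the orthant. This property is invariant under scaling $x$, so it
also holds almost everywhere on the simplex. There,
$W\ge(\alpha-1)\alpha^{-2}\sum_{uv\in\cT}x_ux_v$, which gives \eqref{eq:log}.

If an equilibrium has two adjacent active nodes, then the integral in
\eqref{eq:log} grows linearly along any trajectory that eventually stays close to
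it. This proves (a) and (b).
\end{proof}

\section{The Local Model}\label{sec:local}

Now let $\cS=\cT$. Then $\sum_{v\in T_u}x_v=M_u-\alpha x_u$, so for every active
node $u$, Equation~\eqref{eq:model} becomes
\begin{equation}\label{eq:logderiv}
\frac{d}{dt}\log x_u=\sum_{v\in T_u}z_v+\alpha z_u-1=(Az)_u-1 .
\end{equation}
This identity rules out the drift that Theorem~\ref{thm:counter} exploits.

\begin{theorem}\label{thm:local}
The local model converges for every graph, every $\alpha\ge1$ and every starting
state.
\end{theorem}

\begin{proof}
Suppose that a trajectory does not converge. Take $q,q',c$ and $[s_i,t_i]$ from
Lemma~\ref{lem:excursion}. Let $P=P(q)=P(q')$ and $h=q'-q$.

We first show that $Ah$ vanishes on every cluster $C$ that meets $P$. Let
$\lambda$ and $\lambda'$ be the values of $Aq$ and $Aq'$ on $C$. Edges between
active nodes are balanced, and $\cS=\cT$, so $A_{uv}=0$ whenever $u\in C\cap P$
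and $v\in P\setminus C$. Therefore
\begin{equation}\label{eq:symmetry}
\lambda'\,q(C)=\sum_{u,v\in C\cap P}A_{uv}\,q_u\,q'_v=\lambda\,q'(C).
\end{equation}
Since $q(C)=q'(C)>0$, we get $\lambda=\lambda'$.

Next, let $v$ be a node with $(Ah)_v\ne0$. Its cluster does not meet $P$. As $h$
is supported on $P$, the node $v$ has a neighbor $u\in P$, and the edge $uv$ is
unbalanced. During $[s_i,t_i]$ we have $z_u\ge c/\alpha$ and $|M_u-M_v|\ge c$,
and so $z_v\le\alpha c^{-3}D$.

Finally, let $H(x)=\sum_{u\in P}h_u\log x_u$. By \eqref{eq:logderiv}, the
symmetry of $A$ and $\sum_uh_u=0$,
\[
\dot H=\sum_v(Ah)_v\,z_v .
\]
Thus $|\dot H|=O(D)$ on the intervals $[s_i,t_i]$, uniformly in $i$, and
$H(x(t_i))-H(x(s_i))\to0$. In the limit,
\[
0=H(q')-H(q)=\sum_{u\in P}(q'_u-q_u)(\log q'_u-\log q_u).
\]
Each term is non-negative and vanishes only if $q'_u=q_u$. So $q=q'$, a
contradiction.
\end{proof}

\subsection{Characterization of Lyapunov-Stable Equilibria for $\alpha>1$}

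\begin{theorem}\label{thm:stable}
In the local model with $\alpha>1$, a mass vector $q$ is a Lyapunov-stable
equilibrium if and only if its active nodes are independent and every node has
fewer than $\alpha$ active neighbors.
\end{theorem}

\begin{proof}
Independence is necessary by Theorem~\ref{thm:typical}(b). So assume that
$P=P(q)$ is independent, which makes $q$ an equilibrium. Let $d_v=|T_v\cap P|$
and $N=\{v:d_v\ge1\}$.

Suppose first that $d_v<\alpha$ for all $v$. The mass $Y=x(V\setminus P)$
satisfies
\[
\dot Y=\sum_{v\in N}x_v\sum_{u\in T_v\cap P}x_u\Big(\frac1{M_u}-\frac1{M_v}\Big).
\]
The inner sum is continuous at $q$, where it equals $d_v/\alpha-1<0$. So on some
neighborhood of $q$ we have $\dot Y\le-c\,x(N)$ with $c>0$. By
\eqref{eq:flowbound}, $\sum_{u\in P}|\dot x_u|\le n\,x(N)$. While the trajectory
stays in this neighborhood, $Y$ does not increase, and the masses on $P$ change
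by at most $(n/c)Y(0)$ in total. Hence
$\|x(t)-q\|_1\le(1+n/c)\|x(0)-q\|_1$. A trajectory that starts close enough to
$q$ therefore never leaves the neighborhood, and $q$ is stable.

Suppose now that $d_v\ge\alpha$ for some $v$, so that $d_v\ge2$. Arbitrarily
close to $q$, there is a starting state with active set $P\cup\{v\}$ in which
$x_u>x_{u'}$ for two nodes $u,u'\in T_v\cap P$. If $q$ is stable, we may assume
that $x_w(t)\ge c>0$ for all $w\in P$ and all $t$. Write $\eta=x_v$. For
$w\in T_v\cap P$,
\[
z_w=\frac{x_w}{\alpha x_w+\eta}\ge\frac1\alpha-\frac\eta c .
\]
By \eqref{eq:logderiv}, $\dot\eta\ge-(n/c)\eta^2$. So $1/\eta$ grows at most
linearly, and $\int_0^\infty\eta\,dt=\infty$. Again by \eqref{eq:logderiv},
\[
\frac{d}{dt}\log\frac{x_u}{x_{u'}}=\alpha(z_u-z_{u'})
=\frac{\alpha\,\eta\,(x_u-x_{u'})}{M_uM_{u'}} .
\]
The ratio $x_u/x_{u'}$ thus increases, which keeps $x_u-x_{u'}$ bounded away from
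$0$. It follows that the ratio tends to infinity, contradicting $x_{u'}\ge c$.
\end{proof}

For $1<\alpha\le2$, the condition says that the active nodes are at pairwise
distance at least 3. It only becomes weaker as $\alpha$ grows. This proves
\cite[Conjecture~4.6]{kkos}:

\begin{corollary}
On every graph, the universally stable equilibria of the local model are exactly
the mass vectors whose active nodes are at pairwise distance at least 3.
\end{corollary}

\begin{corollary}
In the local model with $\alpha>1$, almost every trajectory converges to an
equilibrium whose active nodes are independent. If $\alpha$ is not an integer,
then almost every trajectory converges to a Lyapunov-stable equilibrium.
\end{corollary}

\begin{proof}
The first claim combines Theorems~\ref{thm:typical} and~\ref{thm:local}. For the
second, take a trajectory with all masses positive whose limit $q$ has
independent active nodes. Then $z_u\to1/\alpha$ for $u\in P(q)$. If a node $v$
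had more than $\alpha$ neighbors in $P(q)$, then by \eqref{eq:logderiv}, $x_v$
would eventually grow exponentially, which is impossible. Now apply
Theorem~\ref{thm:stable}.
\end{proof}

\subsection{Characterization of Lyapunov-Stable Equilibria for $\alpha=1$}

For $\alpha=1$, adjacent active nodes can coexist stably. Call the connected
components of the subgraph induced by $P(q)$ the \emph{islands} of $q$. An
inactive node $v$ is a \emph{satellite} of the island $C$ if $T_v\cap P(q)=C$.
For an inactive node $v$, define
\[
\rho_v(x)=\sum_{\text{islands }C\text{ of }q}\frac{x(C\cap T_v)}{x(C)} .
\]

\begin{theorem}\label{thm:one}
In the local model with $\alpha=1$, a mass vector $q$ is a Lyapunov-stable
equilibrium if and only if
\begin{itemize}
\item[(i)] every island is a clique;
\item[(ii)] every inactive node $v$ that is not a satellite has $\rho_v(q)<1$;
and
\item[(iii)] no edge joins satellites of different islands.
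\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:one}. When the active nodes are independent,
the conditions say that their pairwise distances are at least 4. So the
sufficient condition of \cite[Theorem~4.7]{kkos} is also necessary in that case.

\section{Discussion and Conclusions}

The global and local models are the two extreme choices of the interaction graph,
and both always converge. Between them, convergence can fail. It does so only at
finitely many values of $\alpha$ for each interaction graph, and these values,
taken over all graphs, are exactly the totally real algebraic numbers
$\alpha\ge1$.

\subsection{Modeling Choices}

We have worked in continuous time, as does the published version of \cite{kkos}.
Kempe et al.\ also conjecture convergence for the discrete-time version of their
model. Our results make no claim about that version.

\subsection{Open Questions}

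The starting state in Theorem~\ref{thm:counter} is carefully tuned. For
$\alpha\in E(\cS)$, we do not know whether the non-convergent starting states can
have positive measure. For $\alpha>1$, a negative answer would extend almost sure
convergence to an independent set to all instances of the general model. It would
also be interesting to find the smallest non-convergent instance, and to bound
the rate of convergence in the local model.

\begin{thebibliography}{99}

\bibitem{as} D.~Abrams and S.~Strogatz. Modelling the dynamics of language death.
\emph{Nature} 424:900, 2003.

\bibitem{axelrod} R.~Axelrod. The dissemination of culture. \emph{J. Conflict
Resolution} 41:203--226, 1997.

\bibitem{balko} M.~Balko, J.~Greb\'ik, P.~Hub\'a\v{c}ek, M.~Kouteck\'y,
M.~Kripner, V.~Rozho\v{n}, R.~\v{S}\'amal and A.~Z\'ame\v{c}n\'ik. Bolzano: Case
studies in LLM-assisted mathematical research. arXiv:2604.16989, 2026.

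\bibitem{carr} J.~Carr. \emph{Applications of Centre Manifold Theory}. Springer,
1981.

\bibitem{ea} I.~Eshel and E.~Akin. Coevolutionary instability of mixed Nash
solutions. \emph{J. Math. Biology} 18:123--133, 1983.

\bibitem{estes} D.~Estes. Eigenvalues of symmetric integer matrices.
\emph{J. Number Theory} 42:292--296, 1992.

\bibitem{et} S.~R. Etesami and B.~Touri. Heterogeneous Hegselmann--Krause
dynamics need not converge. arXiv:2610.20783, 2026.

\bibitem{flokas} L.~Flokas, E.-V. Vlatakis-Gkaragkounis, T.~Lianeas,
P.~Mertikopoulos and G.~Piliouras. No-regret learning and mixed Nash equilibria:
They do not mix. arXiv:2010.09514, 2020.

\bibitem{how} P.~Hegarty, D.~Ognissanti and E.~Wedin. Non-convergence in
heterogeneous Hegselmann--Krause dynamics: The bounded influence model.
arXiv:2610.37246, 2026.

\bibitem{hk} R.~Hegselmann and U.~Krause. Opinion dynamics and bounded
confidence: Models, analysis and simulation. \emph{J. Artificial Societies and
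Social Simulation} 5(3), 2002.

\bibitem{hirota} D.~Hirota. When basin probabilities become noncomputable in
replicator dynamics. arXiv:2612.02944, 2026.

\bibitem{kkos} D.~Kempe, J.~Kleinberg, S.~Oren and A.~Slivkins. Selection and
influence in cultural dynamics. \emph{Network Science} 4(1):1--27, 2016.
Statement numbers refer to the October 2015 version of arXiv:1304.7468.

\bibitem{la} V.~Losert and E.~Akin. Dynamics of games and genes: Discrete versus
continuous time. \emph{J. Math. Biology} 17:241--251, 1983.

\bibitem{mpv} T.~Mai, I.~Panageas and V.~Vazirani. Opinion dynamics in networks:
Convergence, stability and lack of explosion. \emph{ICALP}, 2017.
arXiv:1607.03881.

\bibitem{mm} J.~Marsden and M.~McCracken. \emph{The Hopf Bifurcation and Its
Applications}. Springer, 1976.

\bibitem{pp} I.~Panageas and G.~Piliouras. Average case performance of replicator
dynamics in potential games via computing regions of attraction.
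arXiv:1403.3885, 2014.

\bibitem{powell} M.~J.~D. Powell. On search directions for minimization
algorithms. \emph{Math. Programming} 4:193--201, 1973.

\bibitem{salez} J.~Salez. Every totally real algebraic integer is a tree
eigenvalue. \emph{J. Combin. Theory Ser. B} 111:249--256, 2015.

\bibitem{shub} M.~Shub. \emph{Global Stability of Dynamical Systems}. Springer,
1987.

\end{thebibliography}

\appendix

\section{A Non-Convergent Trajectory (Proof of Theorem~\ref{thm:counter})}
\label{app:counter}

We use four published results.
\begin{itemize}
\item \emph{Graph eigenvalues} \cite{estes,salez}. Every totally real algebraic
integer is an eigenvalue of the adjacency matrix of a finite graph.
\item \emph{Center manifolds} \cite{carr}. Near an equilibrium of a smooth vector
field, there is a locally invariant $C^4$ manifold that contains all nearby
equilibria and is tangent to the center subspace (the sum of the generalized
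eigenspaces for eigenvalues with real part zero).
\item \emph{Hopf bifurcation} \cite{mm}. In a smooth one-parameter family of
vector fields, suppose that a simple pair of nonzero eigenvalues at an
equilibrium crosses the imaginary axis with nonzero speed, and that no other
eigenvalue lies on the axis. Then there are non-constant periodic orbits
arbitrarily close to the equilibrium, for parameters arbitrarily close to the
crossing value.
\item \emph{Stable manifolds} \cite[Theorem~III.7]{shub}. Through a fixed point
of a $C^1$ local diffeomorphism, hyperbolic or not, there is a $C^1$ manifold
whose points converge to the fixed point under iteration. It is tangent to the
sum $E^s$ of the generalized eigenspaces for eigenvalues of modulus less than $1$.
\end{itemize}

\subsection{From Weights to Graphs}

It is convenient to build a weighted system first.

\begin{lemma}\label{lem:weights}
Let $I$ be a finite set, with a positive integer $\nu_i$ for each $i\in I$. Let
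$0\le r\le s$ be symmetric matrices indexed by $I$, where $r$ is a $0/1$ matrix
with zero diagonal and $s_{ij}\gcd(\nu_i,\nu_j)\in\Z$ for all $i,j$. Then there
are graphs $\cT\subseteq\cS$ such that, for any \emph{offsets} $o_i>0$, every
positive solution of
\begin{equation}\label{eq:weighted}
\dot X_i=\sum_jr_{ij}X_iX_j\Big(\frac1{M_j}-\frac1{M_i}\Big),\qquad
M_i=\frac{\alpha X_i}{\nu_i}+\sum_js_{ij}X_j+o_i,
\end{equation}
is a linear image of a trajectory of \eqref{eq:model} with all masses positive.
\end{lemma}

\begin{proof}
Take an even integer $N>\max s_{ij}$, and replace $i$ by a class $V_i$ of nodes,
a copy of $\Z/N\nu_i\Z$. For $i\ne j$, let $g=\gcd(\nu_i,\nu_j)$. Join $a\in V_i$
to $b\in V_j$ in $\cS$ if the residue of $a+b$ modulo $Ng$ is less than
$s_{ij}g$, and in $\cT$ if it is less than $r_{ij}g$. Inside $V_i$, let $\cS$ be
any $s_{ii}\nu_i$-regular graph; one exists because $|V_i|$ is even and exceeds
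this degree. Every node of $V_i$ now has $s_{ij}\nu_j$ neighbors in $V_j$ under
$\cS$, and $r_{ij}\nu_j$ under $\cT$. For each $i$, add one more node, isolated
in $\cT$ and joined to all of $V_i$ in $\cS$.

Give this extra node mass $o_i$, and give each node of $V_i$ mass $X_i(t)/\nu_i$.
The nodes of $V_i$ then have interaction mass $M_i$, and \eqref{eq:weighted} is
exactly \eqref{eq:model}. Finally, divide by the total mass, which is constant.
\end{proof}

So it suffices to find a positive solution of \eqref{eq:weighted} that does not
converge.

\subsection{The Dial and the Drivers}

Choose an integer $\nu\ge1$ such that $\lambda=(\nu+1)\alpha$ is an algebraic
integer. Let $B$ be the $d\times d$ adjacency matrix of a smallest graph with
eigenvalue $\lambda$. No eigenvector for $\lambda$ has first coordinate zero,
since otherwise the first node could be deleted. Hence the symmetric matrix
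\[
G=(\lambda I-B)/\nu
\]
has a one-dimensional kernel, spanned by a vector $\kappa$ with $\kappa_1=1$.
Write $|\kappa|$ for its Euclidean norm. Fix integers
$K\ge(\alpha+3d+1)|\kappa|$ and $L\ge\max(\alpha,64K^2)$, and put
\[
\sigma=\frac1{4K},\qquad m=\frac2{\alpha+L},\qquad
\gamma=\frac{\alpha}{\alpha+L}\in(0,\tfrac12].
\]

The index set consists of the dial $u_i,v_i$ ($1\le i\le d$) and the drivers
$a_k,b_k,c_k$ ($k=1,2$). We write $\bar k=3-k$. Let $\nu_{v_i}=\nu$, and let all
other multiplicities be $1$. Let $r=1$ on the pairs $u_iv_i$, $a_kb_k$ and
$b_kc_k$, and $r=0$ elsewhere. Up to symmetry, the nonzero entries of $s$ are
\begin{gather*}
s_{u_iv_j}=1,\qquad s_{v_iv_j}=2-B_{ij}/\nu\qquad(1\le i,j\le d),\\
s_{a_kb_k}=s_{b_kc_k}=1,\qquad s_{b_kc_{\bar k}}=L,\\
(s_{u_1a_1},s_{u_1b_1},s_{u_1c_1})=(s_{v_1a_2},s_{v_1b_2},s_{v_1c_2})
=(2K,3K,6K).
\end{gather*}
These satisfy the hypotheses of Lemma~\ref{lem:weights}. Each component of $r$
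conserves its mass, so we may use coordinates $(y,\zeta,\eta)\in\R^{d+4}$ with
\[
X_{u_i}=\sigma+y_i,\quad X_{v_i}=\sigma-y_i,\quad
X_{a_k}=m+\zeta_k,\quad X_{b_k}=\eta_k,\quad X_{c_k}=m-\zeta_k-\eta_k .
\]

For a parameter $\Lambda>1/|\kappa|$, choose the offsets so that at the origin
\[
(M_{a_k},M_{b_k},M_{c_k})=(2,3,6),\qquad M_{u_i}=M_{v_i}=\Lambda .
\]
These offsets are positive. Indeed, without them the three driver values would be
\[
\alpha m+\tfrac12<2,\qquad (L+2)m+\tfrac34<3,\qquad \alpha m+\tfrac32<6,
\]
and the dial values would be at most
$(\alpha+3d)\sigma+8Km\le(\alpha+3d+1)\sigma<1/|\kappa|$.

Put $\theta=Ky_1$, $\ell_1=1+\theta$ and $\ell_2=1-\theta$. Substituting into
\eqref{eq:weighted} gives
\begin{align*}
M_{a_k}&=2\ell_k+\alpha\zeta_k+O(|\eta|),\\
M_{b_k}&=3\ell_k-L\zeta_{\bar k}+O(|\eta|),\\
M_{c_k}&=6\ell_k-\alpha\zeta_k+O(|\eta|).
\end{align*}
The driver equations are $\dot\zeta_k=\eta_kX_{a_k}(1/M_{b_k}-1/M_{a_k})$ and
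\[
\dot\eta_k=\eta_k\Big[X_{a_k}\Big(\frac1{M_{a_k}}-\frac1{M_{b_k}}\Big)
+X_{c_k}\Big(\frac1{M_{c_k}}-\frac1{M_{b_k}}\Big)\Big].
\]
Because $\frac12-\frac13=\frac13-\frac16$, the bracket vanishes at
$\zeta=\eta=0$ for \emph{every} $\theta$. Its term linear in $\zeta$ is
\[
\frac{\zeta_k}{3\ell_k}+\frac m{\ell_k^2}
\Big(-\frac{\alpha\zeta_k}4+\frac{\alpha\zeta_k}{36}
-\frac{2L\zeta_{\bar k}}9\Big).
\]
Therefore, near the origin,
\begin{align}
\dot\zeta_k&=-\eta_k\Big[\frac m{6\ell_k}+O(|\zeta|+|\eta|)\Big],
\label{eq:zeta}\\
\dot\eta_k&=\eta_k\Big[\frac{\zeta_k}{3\ell_k}
-\frac{4\big(\gamma\zeta_k+(1-\gamma)\zeta_{\bar k}\big)}{9\ell_k^2}
+O(|\zeta|^2+|\eta|)\Big].\label{eq:eta}
\end{align}
For the dial, let $w_i=X_{u_i}X_{v_i}/(M_{u_i}M_{v_i})$, which equals
$\sigma^2/\Lambda^2$ at the origin. Since $\alpha+\alpha/\nu=\lambda/\nu$, we
have exactly
\begin{equation}\label{eq:dial}
\frac{\dot y_i}{w_i}=M_{u_i}-M_{v_i}
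=(Gy)_i-\mathbf 1_{i=1}\,K\big(4(\zeta_1-\zeta_2)+3(\eta_1-\eta_2)\big).
\end{equation}
The system is analytic near the origin, where we allow $\eta$ to take either
sign.

\subsection{Reduction to Five Dimensions}

The linearization at the origin is block triangular. Its $y$ block is a positive
multiple of $G$, and its $(\zeta,\eta)$ block is nilpotent. So the center
subspace has dimension five and meets $\{\zeta=\eta=0\}$ in the line $\R\kappa$.
As $\kappa_1\ne0$, the functions $(\theta,\zeta,\eta)$ are coordinates on it.

Let $\beta=14-16\gamma\in[6,14)$ and
$\Lambda_*=9/(|\kappa|\sqrt\beta)>1/|\kappa|$. We treat $\Lambda$ as an extra
variable with $\dot\Lambda=0$. We then obtain center manifolds
$y=Y(\theta,\zeta,\eta)$, defined on one neighborhood of the origin for all
$\Lambda$ near $\Lambda_*$.

The points $y=\theta\kappa/K$, $\zeta=\eta=0$ are equilibria, so
$Y(\theta,0,0)=\theta\kappa/K$. It follows that on the center manifold,
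$\dot\theta=O(|\zeta|+|\eta|)$ and $\partial_\theta Y=\kappa/K+O(|\zeta|+|\eta|)$.
Also $\dot\zeta,\dot\eta=O(|\eta|)$. The chain rule gives
\[
\dot y=\kappa\,\dot\theta/K+O(|\zeta|^2+|\eta|).
\]
Multiply \eqref{eq:dial} by $\kappa_i$ and sum over $i$. Since
$\kappa^\top G=0$, we obtain
\begin{equation}\label{eq:theta}
\dot\theta=-\psi(\theta)(\zeta_1-\zeta_2)+O(|\zeta|^2+|\eta|),\qquad
\psi(\theta)=\frac{4K^2}{\sum_i\kappa_i^2/w_i(\theta\kappa/K,0,0)} .
\end{equation}
The function $\psi$ is positive and analytic in $(\theta,\Lambda)$, and
$\psi(0)=1/(4\Lambda^2|\kappa|^2)$.

\subsection{Oscillation in Logarithmic Time}

Put $\eps=1/t$, let a prime denote the derivative with respect to $\log t$, and
substitute
\[
\zeta_k=18\,\eps Z_k,\qquad \eta_k=\frac{108}m\,\eps^2H_k .
\]
Equations \eqref{eq:zeta}, \eqref{eq:eta} and \eqref{eq:theta} become the
autonomous system
\begin{equation}\label{eq:blowup}
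\begin{aligned}
Z_k'&=Z_k-H_k/\ell_k+O(\eps),\\
H_k'&=H_k\Big[2+\frac{6Z_k}{\ell_k}
-\frac{8\big(\gamma Z_k+(1-\gamma)Z_{\bar k}\big)}{\ell_k^2}+O(\eps)\Big],\\
\theta'&=-18\,\psi(\theta)(Z_1-Z_2)+O(\eps),\\
\eps'&=-\eps .
\end{aligned}
\end{equation}
The only divisions by $\eps$ here are of $C^4$ functions that vanish at $\eps=0$.
So \eqref{eq:blowup} extends to a $C^3$ vector field across the invariant
hyperplane $\eps=0$, on which it is analytic.

\begin{lemma}\label{lem:hopf}
For values of $\Lambda$ arbitrarily close to $\Lambda_*$, the system
\eqref{eq:blowup} has periodic orbits in $\{\eps=0\}$ that are arbitrarily close
to the point $Z_k=H_k=1$, $\theta=0$, and along which $\theta$ is not constant.
\end{lemma}

\begin{proof}
This point is an equilibrium for every $\Lambda$. Write
$Z_{1,2}=1+\bar Z\pm\hat Z$ and $H_{1,2}=1+\bar H\pm\hat H$, and let
$\mu=36\psi(0)=9/(\Lambda|\kappa|)^2$. The linearization splits into two blocks:
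\[
\begin{pmatrix}\bar Z\\ \bar H\end{pmatrix}'
=\begin{pmatrix}1&-1\\-2&0\end{pmatrix}
\begin{pmatrix}\bar Z\\ \bar H\end{pmatrix},\qquad
\begin{pmatrix}\hat Z\\ \hat H\\ \theta\end{pmatrix}'
=\begin{pmatrix}1&-1&1\\ \beta&0&10\\-\mu&0&0\end{pmatrix}
\begin{pmatrix}\hat Z\\ \hat H\\ \theta\end{pmatrix}.
\]
The first has eigenvalues $2$ and $-1$. The second has characteristic polynomial
\[
\xi^3-\xi^2+(\beta+\mu)\xi-10\mu .
\]
At $\Lambda=\Lambda_*$ we have $\mu=\beta/9$, and this polynomial factors as
$(\xi-1)(\xi^2+10\mu)$. There, the real root has derivative $9/(1+10\mu)>0$ with
respect to $\mu$. The three roots always sum to $1$, and $d\mu/d\Lambda\ne0$. So
the complex pair crosses the imaginary axis with nonzero speed, and the Hopf
theorem gives non-constant periodic orbits.

Suppose that $\theta$ were constant on such an orbit. Then $Z_1=Z_2$, and for
each $k$ the pair $(Z_k,\log H_k)$ would solve the planar system
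\[
Z_k'=Z_k-H_k/\ell_k,\qquad(\log H_k)'=2+(6/\ell_k-8/\ell_k^2)Z_k .
\]
This system has divergence $1$, so by Bendixson's criterion its periodic
solutions are constant. The whole orbit would then be constant, a contradiction.
\end{proof}

Fix $\Lambda$ and an orbit $\Gamma$ from Lemma~\ref{lem:hopf}. Take $\Gamma$ so
small that $H_k>0$ on it, and that its values of $\theta$ lie within the domain
of the center manifold and give positive dial masses. Let $\tau$ be its period.
Let $\Psi$ be the time-$\tau$ map of \eqref{eq:blowup}, and let $p\in\Gamma$, so
that $\Psi(p)=p$.

Since $\eps\circ\Psi=e^{-\tau}\eps$, the linear form $d\eps$ is a left
eigenvector of the derivative of $\Psi$ at $p$, with eigenvalue $e^{-\tau}<1$. It
therefore vanishes on the generalized eigenspaces of all other eigenvalues, and
so it does not vanish on $E^s$. Hence the stable manifold of $p$ contains a point
with $\eps>0$. The solution through this point approaches $\Gamma$ and passes
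arbitrarily close to each point of $\Gamma$ at arbitrarily late times.

Setting $t=1/\eps$, we obtain a solution of \eqref{eq:weighted} for all large
$t$. It has $\eta_k>0$ and $\zeta,\eta\to0$, so all its masses are eventually
positive. The mass $X_{u_1}=\sigma+\theta/K$ does not converge, because $\theta$
is not constant on $\Gamma$. By Lemma~\ref{lem:weights}, this proves
Theorem~\ref{thm:counter}.\qed

\section{Local Model with $\alpha=1$ (Proof of Theorem~\ref{thm:one})}
\label{app:one}

Let $P=P(q)$. Implied constants depend only on $q$ and the graph.

\xhdr{Necessity.}
Let $q$ be a stable equilibrium. Every trajectory below can then be kept in an
arbitrarily small neighborhood of $q$.

(i) Suppose that an island $C$ contains non-adjacent nodes $u,w$. Move a small
mass $\delta$ from $w$ to $u$. The island evolves in isolation, so
$\Phi_C=\frac12\sum_{v\in C}x_vM_v$ is non-decreasing by
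Lemma~\ref{lem:potential}. Since $M_u(q)=M_w(q)$, its starting value is
$\Phi_C(q)+\delta^2$. By Theorem~\ref{thm:local}, the trajectory converges to an
equilibrium $q'$, with $P(q')=P$ and $q'(C)=q(C)$. As in \eqref{eq:symmetry},
$Aq$ and $Aq'$ take the same constant value on $C$. So $\Phi_C(q')=\Phi_C(q)$, a
contradiction.

(ii) Suppose that $v$ is inactive, is not a satellite, and has $\rho_v(q)\ge1$.
Scale $q$ down slightly and put the remaining mass on $v$. Write $\eta=x_v$. If
$u,u'$ lie in the same island, then (i) and \eqref{eq:logderiv} give
\begin{equation}\label{eq:ratio}
\frac d{dt}\log\frac{x_u}{x_{u'}}
=z_v\,(\mathbf 1_{u\in T_v}-\mathbf 1_{u'\in T_v}).
\end{equation}
So $\rho_v(x(t))$ is non-decreasing. For $u\in C\cap T_v$ we have
$z_u=x_u/(x(C)+\eta)$, and hence
\[
\dot\eta/\eta\ge\rho_v(q)-1-O(\eta).
\]
If $\rho_v(q)>1$, then $\eta$ grows exponentially, which is impossible. If
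$\rho_v(q)=1$, then $\int_0^\infty z_v\,dt\ge\int_0^\infty\eta\,dt=\infty$. As
$v$ is not a satellite, some island then contains both a neighbor and a
non-neighbor of $v$. By \eqref{eq:ratio}, the ratio of their masses is unbounded,
again a contradiction.

(iii) Suppose that $v,v'$ are adjacent satellites of islands $C\ne C'$. Start
with active set $P\cup\{v,v'\}$, and write $\eta=x_v$ and $\eta'=x_{v'}$. Near
$q$, Equation~\eqref{eq:logderiv} gives
\[
\frac{\dot\eta}\eta
=\frac{x(C)}{x(C)+\eta}+\frac{\eta}{x(C)+\eta+\eta'}+\frac{\eta'}{M_{v'}}-1
=\frac{\eta'}{M_{v'}}-O(\eta\eta')\ge\frac{\eta'}2 .
\]
The same holds with $v$ and $v'$ exchanged. So both masses grow without bound, a
contradiction.

\xhdr{Sufficiency.}
Assume (i)--(iii). By (i), $q$ is an equilibrium. Split the inactive nodes into
the set $F$ of nodes with no active neighbor, the set $Z$ of satellites, and the
remaining set $L$. Consider a trajectory with $\|x(0)-q\|_1\le\delta$, up to the
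first time at which it leaves a small fixed neighborhood of $q$. All integrals
below are over this time interval.

In the neighborhood, $M_v\ge c$ for $v\notin F$ and $M_w\le c/2$ for $w\in F$,
for some $c>0$. So each edge between $w\in F$ and $v\notin F$ carries flow at
least $(c/2)x_wx_v$ out of $F$. The total flow $g$ out of $F$ satisfies
$\int g\le\delta$.

For $v\in L$, the net flow into $v$ from outside $F$ is
\[
x_v\sum_{u\in T_v\setminus F}x_u\Big(\frac1{M_u}-\frac1{M_v}\Big).
\]
The sum is continuous at $q$, where it equals $\rho_v(q)-1<0$. Hence
$\frac d{dt}x(L)\le g-c'x(L)$ for some $c'>0$. The function $\varphi=g+x(L)$
therefore satisfies $\int\varphi=O(\delta)$.

By \eqref{eq:flowbound}, edges with an endpoint in $L$ carry flow $O(\varphi)$.
So do edges inside an island, because the interaction masses of their endpoints
differ by at most $x(L)$. Now let $v$ be a satellite of $C$, and let $u\in C$. By
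(iii), every neighbor of $v$ outside $L\cup F$ is $u$ or a neighbor of $u$. Thus
$M_v-M_u\le x(L)+x(F\cap T_v)$, and
\[
\flow{u}{v}\le\frac{x_v}{c}\big(x(L)+x(F\cap T_v)\big)=O(\varphi).
\]
It follows that the total flow entering $Z$ over the time interval is
$O(\delta)$. As $Z$ starts with mass at most $\delta$, the total flow leaving it
is $O(\delta)$ as well.

We have shown that every edge at a node of $P$ carries a total absolute flow of
$O(\delta)$. Hence $|x_u(t)-q_u|=O(\delta)$ for all $u\in P$, and by conservation
of mass, $\|x(t)-q\|_1=O(\delta)$. For small $\delta$ the trajectory never leaves
the neighborhood, and $q$ is stable.\qed

\end{document}
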